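\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathbb X}
\newcommand{\bR}{\mathbf R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\tT}{\tilde T}
\newcommand{\tP}{\tilde P}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
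\newcommand{\nil}{\text{-}\mathrm{nil}}
\newcommand{\wt}{\text{-}\mathrm{wtmod}}
\newcommand{\mmod}{\text{-}\mathrm{mod}}

\title[Category $\cO$ and parity KLRW algebras]{On category $\cO$ for truncated shifted Yangians:\\ a short proof of the KLRW description}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kamnitzer, Tingley, Webster, Weekes and Yacobi showed that category $\cO$ for a truncated shifted Yangian is equivalent to the module category of a parity KLRW algebra. We give a short algebraic proof, in every simply-laced bipartite Kac-Moody type. It rests on Lagrange interpolation, a matrix decomposition of difference operators, and a procedure for sorting strands. It needs no Coulomb branches, no diagrammatic model of the Yangian, no completions, and no checking of relations. The same argument describes all weight modules, for arbitrary complex parameters.
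\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Truncated shifted Yangians and parity KLRW algebras}
Let $\mathfrak g$ be a simply-laced Kac-Moody algebra with bipartite Dynkin diagram. A dominant weight $\la$, a weight $\mu\le\la$ and a set of parameters $\bR$ determine an algebra of difference operators $Y^\la_\mu(\bR)$, the truncated shifted Yangian. In finite type it quantizes a generalized slice in the affine Grassmannian \cite{KWWY14,BFN,Wee}. It has a distinguished polynomial subalgebra, and its category $\cO$ is formed by the weight modules for this subalgebra whose weights are bounded above.

When $\bR$ is integral, the same data determine the parity KLRW algebra ${}_-P^\bR_\mu$, an idempotent truncation of one of Webster's tensor product algebras \cite{Web17}. The main theorem of Kamnitzer, Tingley, Webster, Weekes and Yacobi \cite[Theorem 1.2]{KTWWY} is the following.

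\begin{Theorem}\label{th:main}
For every integral set of parameters $\bR$, category $\cO$ over $Y^\la_\mu(\bR)$ is equivalent to the category of finitely generated ${}_-P^\bR_\mu$-modules.
\end{Theorem}

This equivalence yields the classification of highest weights by the product monomial crystal, as well as a categorical $\mathfrak g$-action on these categories. See \cite{KLLPW} for recent applications.

Our purpose is to give a short proof of Theorem \ref{th:main}. Along the way we also describe all integral weight modules (Theorem \ref{th:wt}), the opposite category $\cO$ and the finite-dimensional modules (Theorem \ref{th:O}), and the non-integral case (Theorem \ref{th:nonint}). We take only definitions from \cite{KTWWY}. The two results that we quote without proof are the basis theorem for KLRW algebras, with their faithful polynomial representation (Theorem \ref{th:basis}), and the classical description of the nilHecke algebra as a matrix algebra.

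\subsection{Earlier proofs}
The proof in \cite{KTWWY} passes through four auxiliary algebras: the metric and coarse metric KLRW algebras, the flag Yangian, and an algebra of diagrams on a cylinder. It needs the flag Yangian to be a full idempotent truncation of the last of these, which Weekes \cite{Wee} proved using Coulomb branches. More general equivalences for Coulomb branch algebras appear in \cite{Web16,Web19,KWWY24}, and they apply to $Y^\la_\mu(\bR)$ through the same work of Weekes. Varagnolo and Vasserot \cite{VV} treat shifted quantum loop groups by geometric localization. Silverthorne and Webster \cite[\S3.1]{SW} give a more concrete account for Gelfand-Tsetlin modules in type A.

The closest work to ours is by Shen, Song and Xiong \cite{SSX}. They describe the integral weight modules over truncated shifted iYangians, in a setting which includes ordinary shifted Yangians as the diagonal case. They find explicit generators for a flag version of their algebra and for a truncation of an orientifold KLRW algebra, and then match the two. Our plan is the same. Propositions \ref{pr:sort} and \ref{pr:flag} are untwisted counterparts of their generation theorems, and we claim no novelty for those two statements. Their comparison passes through a further diagrammatic algebra, the KLR iYangian, and it does not address category $\cO$. Here each generation statement has a brief direct proof, and there is no diagrammatic algebra on the Yangian side. The modules are compared through a single ring homomorphism, so there are no relations to verify.

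We use several older ideas. Longitudes and the flag Yangian come from \cite{KTWWY}. Studying weight modules through a category whose objects are the weights goes back to Drozd, Futorny and Ovsienko \cite{DFO}; Section \ref{sec:matrix} is an elementary version of this method, close to its form in \cite{Web19}. Discarding invertible factors to reach a KLR algebra is the method of \cite{BK,Rou}. The operators $\xi_v^\pm$ below are abelian monopole operators, and Proposition \ref{pr:flag} is related to \cite[Theorem B]{Wee}. Rewriting Gelfand-Tsetlin type formulas with divided differences appears in \cite{EMV} and \cite[\S4.1]{KTWWY}.

\subsection{Outline of the proof of Theorem \ref{th:main}}
Write $Y=Y^\la_\mu(\bR)$, and let $\tP$ be the parity KLRW algebra before passing to the quotient ${}_-P^\bR_\mu$. We construct equivalences
\[
Y\wt\ \overset{\ref{co:morita}}{\cong}\ B\wt\ \overset{\ref{pr:weights}}{\cong}\ \cB\nil\ \overset{\ref{th:wt}}{=}\ \cT\nil\ \overset{\ref{co:TP}}{\cong}\ \tP\nil .
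\]
The algebra $B$ is generated by polynomials, divided differences, and operators which shift a single variable. Lagrange interpolation shows that it is a matrix algebra over $Y$. Writing its generators as matrices indexed by weights produces a category $\cB$ with the same modules.

The category $\cT$ consists of KLRW diagrams whose endpoints carry longitudes. A sorting argument shows that it is generated by diagrams which move one strand by at most one step. These are the generators of $\cB$, up to rational functions that are invertible at the origin. Finally, the weights of a module are bounded above exactly when no black strand can be the rightmost strand, and this is the condition defining ${}_-P^\bR_\mu$.

\section{Background}

\subsection{Notation}
Let $I$ be the Dynkin diagram of $\mathfrak g$. It is a graph without multiple edges, not necessarily connected, whose vertices $i$ have parities $\bar i\in\{0,1\}$. Every edge joins an even vertex to an odd one and is oriented from even to odd. Write $\la=\sum\la_i\varpi_i$ and $\la-\mu=\sum m_i\alpha_i$, with $\la_i,m_i\in\N$. A {\bf set of parameters} is a family $\bR=(R_i)_{i\in I}$ of multisets of complex numbers with $|R_i|=\la_i$. It is {\bf integral} if $R_i\subset\bar i+2\Z$ for all $i$. We assume this until Section \ref{sec:nonint}.

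Fix a set $V=\bigsqcup V_i$ with $|V_i|=m_i$. An element $v\in V_i$ has {\bf label} $i$. We write $u\to v$ if there is an arrow from the label of $u$ to that of $v$, and $u\sim v$ if $u\to v$ or $v\to u$. Let $\Sigma$ be the group of label-preserving permutations of $V$, and set
\[
A=\C[z_v:v\in V],\qquad \La=A^\Sigma,\qquad K=\operatorname{Frac}A.
\]
Let $A_0\subset K$ be the local ring of $A$ at the origin. For distinct $u,v$ with the same label, $s_{uv}\in\Sigma$ is the transposition and $\partial_{uv}=(z_u-z_v)^{-1}(1-s_{uv})$.

A {\bf weight} is a point $a\in\C^V$. It is {\bf integral} if $a_v\in\bar i+2\Z$ for $v\in V_i$, and $\X$ denotes the set of integral weights. Put $x(a)=\operatorname{Re}\sum_v a_v$, and let $\ep_v$ be the standard basis of $\C^V$.

An invertible affine map $g$ of $\C^V$ acts on $K$ by $(gf)(z)=f(g^{-1}z)$. In particular the translation $t_a$ acts by $(t_af)(z)=f(z-a)$. Let $\hS=\Sigma\ltimes(2\Z)^V$. By linear independence of characters, an element of the skew group algebra $K\rtimes\hS$ is determined by its action on $A$.

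\subsection{Operator categories}
\begin{Definition}
An {\bf operator category} $\cC$ on a set of weights is a family of subspaces $\cC(a,b)\subset K\rtimes\Sigma$ such that $A\subset\cC(a,a)$ and $\cC(b,c)\,\cC(a,b)\subset\cC(a,c)$. We write $\cC\nil$ for the category of linear functors $a\mapsto N_a$ from $\cC$ to finite-dimensional vector spaces such that every $z_v$ is nilpotent on every $N_a$.
\end{Definition}

The ring $\La$ is central in $K\rtimes\Sigma$. So we obtain a new operator category $\cC_0$ by inverting all $f\in\La$ with $f(0)\ne0$.

\begin{Lemma}\label{le:local}
The category $\cC_0$ is generated by $\cC$ and $A_0$, and $\cC_0\nil=\cC\nil$.
\end{Lemma}
\begin{proof}
A polynomial $f$ with $f(0)\neq0$ divides $\prod_{w\in\Sigma}w(f)$, which is symmetric and nonzero at the origin. This gives the first claim. The second holds because the central elements that we inverted already act invertibly on each $N_a$.
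\end{proof}

\section{KLRW algebras and longitudes}

\subsection{Recollection on KLRW algebras}
To each $r\in R_i$ attach a red strand with label $i$ (that is, with weight $\varpi_i$) and {\bf longitude} $r$. Order the red strands by increasing longitude, breaking ties by a fixed order on $I$. The KLRW algebra $\tT=\tT^\bR_\mu$ is spanned by diagrams with these red strands and with $m_i$ black strands labelled $i$, for each $i$. Diagrams are read from bottom to top, black strands may carry dots, and red strands do not cross one another. The local relations are listed in \cite[\S3.1]{KTWWY}. We do not repeat them, since Theorem \ref{th:basis} determines the algebra.

It is convenient to name the black endpoints by the elements of $V$. An {\bf arrangement} $\pi$ is a left-to-right ordering of $V$ together with the red strands, in which the red strands have their given order. Forgetting the names gives a straight-line idempotent $e(\pi)$. The group $\Sigma$ acts on arrangements, and $e(w\pi)=e(\pi)$. Put $\tT(\pi,\pi')=e(\pi')\tT e(\pi)$.

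A diagram is {\bf reduced} if it has no dots and any two strands cross at most once. The following is due to Webster \cite[\S4, in particular Lemma 4.12 and Proposition 4.16]{Web17}, extending \cite{KL,Rou}. Part (1) is the faithful polynomial representation, in which we have given each variable the name of its endpoint.

\begin{Theorem}\label{th:basis}\hfill
\begin{enumerate}
\item There are injective linear maps $\tT(\pi,\pi')\to K\rtimes\Sigma$, compatible with composition, given by the following rules. A dot at $v$ acts by $z_v$. The diagram from $\pi$ to $w\pi$ without crossings acts by $w$. If $p$ is immediately to the left of $q$ in $\pi$, and $\pi'$ is obtained by exchanging them, then their crossing acts by
\[
\begin{cases}
\partial_{pq}&\text{if $p,q$ are black with the same label,}\\
z_p-z_q&\text{if $p,q$ are black and $q\to p$,}\\
z_q&\text{if $p$ is red and $q$ is black with the same label,}\\
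1&\text{otherwise.}
\end{cases}
\]
\item For each label-preserving matching of the black endpoints of $\pi$ with those of $\pi'$, choose any one reduced diagram. These diagrams form a basis of $\tT(\pi,\pi')$ as a right $A$-module.
\end{enumerate}
\end{Theorem}

From now on we regard $\tT(\pi,\pi')$ as a subspace of $K\rtimes\Sigma$.

\subsection{The parity KLRW algebra}
For neighbouring strands $p,q$ of an idempotent, with $p$ on the left, define $\delta(p,q)$ as follows. It is $1$ if their labels have different parities. It is $2$ if the parities agree, $p$ is black and $q$ is red. Otherwise it is $0$. Extend $\delta$ additively to strands which are not neighbours.

\begin{Definition}[{\cite[\S3.4]{KTWWY}}]
A straight-line idempotent is {\bf parity} if $\delta(p,q)\le|r-r'|$ for all red strands $p,q$, where $r,r'$ are their longitudes. Let $e_\bR$ be the sum of the parity idempotents, and let $\tP=e_\bR\tT e_\bR$. Let $J_-$ (resp.\ $J_+$) be the ideal of $\tP$ generated by the parity idempotents whose rightmost (resp.\ leftmost) strand is black. Set
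\[
{}_\pm P={}_\pm P^\bR_\mu=\tP/J_\pm,\qquad {}_0P=\tP/(J_++J_-).
\]
\end{Definition}

Given $a\in\X$, we say that the black strand $v$ has longitude and {\bf position} $a_v$. A red strand of longitude $r$ has position $r-\frac12$. An arrangement is {\bf compatible} with $a$ if the positions weakly increase from left to right. Every $a\in\X$ has a compatible arrangement, which is unique up to reordering black strands of equal longitude.

\begin{Lemma}\label{le:parity}
The idempotent $e(\pi)$ is parity if and only if $\pi$ is compatible with some $a\in\X$.
\end{Lemma}
\begin{proof}
Neighbours $p,q$ have weakly increasing positions exactly when the longitude of $q$ minus that of $p$ lies in $\delta(p,q)+2\N$. Summing over neighbours shows that compatibility implies parity.

Conversely, let $e(\pi)$ be parity. After each red strand, give the following black strands, one at a time, the least longitudes allowed. The parity inequality says that this leaves enough room before the next red strand. The black strands which precede all red strands can be given sufficiently negative longitudes.
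\end{proof}

\begin{Lemma}\label{le:ties}
If $\pi,\pi'$ are compatible with the same $a\in\X$, then $1\in\tT(\pi,\pi')$.
\end{Lemma}
\begin{proof}
We may assume that $\pi'$ is obtained by exchanging black neighbours $u,v$ with $a_u=a_v$. Their labels have the same parity, so they are not adjacent in $I$. If the labels differ, the crossing acts by $1$. If they agree, then $\pi'=s_{uv}\pi$. In that case $\tT(\pi,\pi')$ contains both $s_{uv}$ and $\partial_{uv}$, and $1=s_{uv}+(z_u-z_v)\partial_{uv}$.
\end{proof}

We may therefore define an operator category $\cT$ on $\X$ by
\[
\cT(a,b)=\tT(\pi,\pi'),\qquad\text{for any $\pi$ compatible with $a$ and $\pi'$ compatible with $b$.}
\]
By the two lemmas, $\cT$ is equivalent to the category whose objects are the parity idempotents and whose morphism spaces are the $e'\tP e$. Let $\tP\nil$ be the category of finite-dimensional $\tP$-modules on which the dots are nilpotent. As there are finitely many parity idempotents, we obtain the following.

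\begin{Corollary}\label{co:TP}
There is an equivalence $\tP\nil\cong\cT\nil$ under which $N_a=e(\pi)N$, for $\pi$ compatible with $a$.
\end{Corollary}

\subsection{Generators}
The category $\cT$ contains the morphisms
\begin{equation}\label{eq:common}
f\colon a\to a\quad(f\in A),\qquad w\colon a\to wa\quad(w\in\Sigma),\qquad \partial_{uv}\colon a\to a\quad(a_u=a_v).
\end{equation}
For the last of these, choose an arrangement in which $u,v$ are neighbours.

Now let $v\in V_i$ and $b=a+2\ep_v$. Arrange $v$ to be last among the black strands of longitude $a_v$, and move it right until it is first among those of longitude $a_v+2$. It crosses the black strands of longitude $a_v+1$, none of which has label $i$, and the red strands of longitudes $a_v+1$ and $a_v+2$. This diagram and its reverse act by
\begin{equation}\label{eq:steps}
\begin{aligned}
\eta_v^+&=\prod_{u\to v,\ a_u=a_v+1}(z_v-z_u)\ \colon\ a\to b,\\
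\eta_v^-&=\prod_{r\in R_i,\ r=a_v+2}z_v\prod_{v\to u,\ a_u=a_v+1}(z_u-z_v)\ \colon\ b\to a.
\end{aligned}
\end{equation}
We call the morphisms \eqref{eq:common} and \eqref{eq:steps} {\bf elementary}.

\begin{Proposition}\label{pr:sort}
The elementary morphisms generate $\cT$.
\end{Proposition}
\begin{proof}
Let $\pi,\pi'$ be compatible with $a,b$. By Theorem \ref{th:basis}(2), it is enough to find, for each matching, one reduced diagram which is a product of elementary morphisms. Renaming the top endpoints amounts to composing with an element of $\Sigma$. So we may assume that the matching joins each $v$ to $v$.

We use induction on $\sum_v|a_v-b_v|$. If $a=b$, a reduced diagram crosses only black strands of equal longitude, and each such crossing acts by $1$ or by some $\partial_{uv}$.

Suppose that $b_v>a_v$ for some $v$. Among these $v$, take the one furthest to the right in $\pi'$. Starting from $\pi$, move $v$ to the right, first past the black strands of its own longitude and then by $\eta_v^+$. This is a product of elementary morphisms, and it ends at an arrangement compatible with $a+2\ep_v$.

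We claim that every strand $q$ just crossed lies to the left of $v$ in $\pi'$. If $q$ is black and $b_q>a_q$, this holds by the choice of $v$. Otherwise the position of $q$ for $b$ is at most its position for $a$, which is less than $a_v+2\le b_v$, and the claim holds again. Thus each pair that we have crossed is now in its final order. The reduced diagram supplied by induction does not cross such a pair again, so the composite is reduced.

In the remaining case, take the leftmost $v$ in $\pi'$ with $b_v<a_v$, and apply the mirror image of this argument, using $\eta_v^-$.
\end{proof}

\subsection{The quotients ${}_\pm P$}
\begin{Lemma}\label{le:finite}
The dots are nilpotent in ${}_\pm P$, and these algebras are finite-dimensional.
\end{Lemma}
\begin{proof}
We treat ${}_-P$, the other case being symmetric. Let $\pi$ be compatible with $a$, and let $v\in V_i$. Apply $k$ steps $\eta_v^+$ followed by $k$ steps $\eta_v^-$. For large $k$, the result is the following polynomial in the dots of $e(\pi)$:
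\begin{equation}\label{eq:roundtrip}
\pm\prod_{r\in R_i,\ r>a_v}z_v\prod_{u\sim v,\ a_u>a_v}(z_v-z_u).
\end{equation}
It factors through $a+2k\ep_v$, where $v$ is the rightmost strand, so it vanishes in ${}_-P$. By descending induction on $a_v$, the $z_u$ which occur in \eqref{eq:roundtrip} are nilpotent in ${}_-P$. Hence so is $z_v$. Finite-dimensionality now follows from Theorem \ref{th:basis}(2).
\end{proof}

\begin{Remark}\normalfont
One can also form the quotient of $\tT$ first and truncate by $e_\bR$ afterwards, as in the introduction of \cite{KTWWY}. This gives the same algebra. Indeed, let $e$ be parity and let $e'$ be any straight-line idempotent whose rightmost strand is black. We may choose each reduced diagram from $e$ to $e'$ to begin by pulling to the far right the strand which ends there. The resulting idempotent is parity by Lemma \ref{le:parity}, and so it lies in $J_-$. By Theorem \ref{th:basis}(2), $e_\bR\tT e'\tT e_\bR\subset J_-$. The same holds for $J_+$.
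\end{Remark}

\section{Truncated shifted Yangians}

\subsection{The truncated shifted Yangian}
For $v\in V_i$, define operators on $A$ by
\[
\xi_v^+=\prod_{u\to v}(z_v-z_u-1)\cdot t_{2\ep_v},\qquad
\xi_v^-=\prod_{r\in R_i}(z_v+2-r)\prod_{v\to u}(z_v-z_u+1)\cdot t_{-2\ep_v}.
\]
Note that $w\xi_v^\pm w^{-1}=\xi_{w(v)}^\pm$ for $w\in\Sigma$. Put $\Delta_v=\prod_{u\in V_i\setminus\{v\}}(z_v-z_u)$.

\begin{Definition}[{\cite[\S\S4.1--4.2]{KTWWY}}]
The {\bf truncated shifted Yangian} $Y=Y^\la_\mu(\bR)$ is the subalgebra of $\End_\C(\La)$ generated by $\La$ and the operators
\[
E_i^{(k+1)}=-\sum_{v\in V_i}\frac{z_v^k}{\Delta_v}\,\xi_v^+,\qquad
F_i^{(k+1)}=\sum_{v\in V_i}\frac{(z_v+2)^k}{\Delta_v}\,\xi_v^-\qquad(i\in I,\ k\ge0).
\]
\end{Definition}

Equivalently, $Y$ is the image of the shifted Yangian in its representation on $\La$. That these operators preserve $\La$ will be visible in \eqref{eq:lagrange}.

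A {\bf weight module} over $Y$ is a module $L=\bigoplus_S L_S$, where $S$ runs over $\C^V/\Sigma$ and the $L_S$ are finite-dimensional generalized eigenspaces for $\La$. Its {\bf support} is the set of weights $a$ with $L_{\Sigma a}\ne0$. Let $Y\wt$ be the category of weight modules supported on $\X$. Let $\cO^-$ (resp.\ $\cO^+$) be the full subcategory of modules on whose support $x$ is bounded above (resp.\ below). The category $\cO$ of Theorem \ref{th:main} is $\cO^-$. We will see in Section \ref{sec:nonint} that boundedness forces the weights to be integral.

\subsection{A matrix algebra over $Y$}
Let $B\subset K\rtimes\hS$ be the subalgebra generated by $A$, the $\partial_{uv}$ and the $\xi_v^\pm$. It contains $\Sigma$ and acts faithfully on $A$.

Recall that $A$ is free over $\La$ of rank $n=|\Sigma|$, with a basis $q_1=1,q_2,\dots,q_n$, and that $A$ and the $\partial_{uv}$ generate $\End_\La(A)$; see \cite[\S2.2]{KL}. The basis identifies $\End_\C(A)$ with $\Mat_n(\End_\C\La)$, and $\End_\La(A)$ with $\Mat_n(\La)$.

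\begin{Proposition}\label{pr:flag}
Under this identification, $B=\Mat_n(Y)$.
\end{Proposition}
\begin{proof}
The algebra $B$ is generated by $\Mat_n(\La)$ and the $\xi_v^\pm$. Hence $B=\Mat_n(Y')$, where $Y'$ is generated by $\La$ and the matrix entries of the $\xi_v^\pm$. For $q\in A$ we have $\xi_v^\pm q=q'\xi_v^\pm$ with $q'\in A$. So every entry has the form
\begin{equation}\label{eq:entries}
\phi\circ\xi_v^\pm|_\La,\qquad \phi\in\Hom_\La(A,\La).
\end{equation}
Conversely, every operator \eqref{eq:entries} is a left $\La$-linear combination of entries in the first column. It remains to show that, for $v\in V_i$, these operators form the left $\La$-span of the $E_i^{(k)}$ (for the sign $+$) or of the $F_i^{(k)}$ (for the sign $-$).

The image $\xi_v^\pm(\La)$ lies in the ring $\La_v\subset A$ of invariants of the stabilizer of $v$. This ring is a direct summand of the $\La$-module $A$, and it has the $\La$-basis $1,z_v,\dots,z_v^{m_i-1}$. Thus we may let $\phi$ range over $\Hom_\La(\La_v,\La)$.

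Let $\tau\colon\La_v\to\La$ take the coefficient of $z_v^{m_i-1}$. The value $\tau(z_v^{k+l})$ is $0$ for $k+l<m_i-1$ and $1$ for $k+l=m_i-1$. So the functionals $g\mapsto\tau(z_v^kg)$ span $\Hom_\La(\La_v,\La)$, and so do the functionals $g\mapsto\tau((z_v+2)^kg)$.

Write $g\in\La_v$ as $G(z_v)$, where $G$ is a polynomial over $\La$ of degree less than $m_i$. Then $G(z_u)=s_{uv}(g)$ for $u\in V_i$, where $s_{vv}=1$. Lagrange interpolation gives $\tau(g)=\sum_{u\in V_i}s_{uv}(g)/\Delta_u$. Therefore, for $f\in\La$,
\begin{equation}\label{eq:lagrange}
\tau\big(z_v^k\,\xi_v^+f\big)=-E_i^{(k+1)}f,\qquad \tau\big((z_v+2)^k\,\xi_v^-f\big)=F_i^{(k+1)}f.
\end{equation}
Hence $Y'=Y$.
\end{proof}

Thus $B$ is the flag Yangian of \cite[\S4.3]{KTWWY}. A weight module over $B$ is a module $M=\bigoplus_aM_a$, where the $M_a$ are finite-dimensional generalized eigenspaces for $A$. Let $B\wt$ be the category of those supported on $\X$.

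\begin{Corollary}\label{co:morita}
The Morita equivalence $L\mapsto M=L^{\oplus n}$ identifies weight modules over $Y$ and over $B$. We have $\dim M_a=|\Sigma_a|\dim L_{\Sigma a}$, where $\Sigma_a$ is the stabilizer of $a$.
\end{Corollary}
\begin{proof}
The subring $\La\subset A$ acts on $M$ by scalar matrices, and $A$ is finite over $\La$. So $M$ is a weight module exactly when $L$ is, and then $L_S^{\oplus n}=\bigoplus_{a\in S}M_a$. The group $\Sigma\subset B$ permutes these summands transitively.
\end{proof}

\section{Weight modules and parity KLRW algebras}

\subsection{Difference operators as matrices}\label{sec:matrix}
Let $\Omega$ be an $\hS$-stable set of weights, such as $\X$. For $d=\sum_gc_g\,g\in K\rtimes\hS$ and $a,b\in\Omega$, put
\[
[d]_{ba}=t_b^{-1}\Big(\sum_{ga=b}c_g\,g\Big)t_a .
\]
If $ga=b$, then $t_b^{-1}gt_a$ fixes the origin and so lies in $\Sigma$. Thus $[d]$ is a matrix over $K\rtimes\Sigma$, with finitely many nonzero entries in each column. Grouping the terms of a product $dd'$ by the intermediate weight gives
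\[
[dd']=[d][d'].
\]

For $f\in A$ and $w\in\Sigma$, the only nonzero entries in column $a$ are $[f]_{aa}=f(z+a)$ and $[w]_{wa,a}=w$. If $a_u=a_v$, then column $a$ of $[\partial_{uv}]$ has the single nonzero entry $[\partial_{uv}]_{aa}=\partial_{uv}$. If $a_u\ne a_v$, it has two, which lie in $A_0$ and in $A_0s_{uv}$. Finally, for $v\in V_i$ the nonzero entries of $[\xi_v^\pm]$ are as follows, where $b=a+2\ep_v$:
\begin{equation}\label{eq:xi}
\begin{aligned}
{}[\xi_v^+]_{ba}&=\prod_{u\to v}(z_v-z_u+a_v+1-a_u)\ \colon\ a\to b,\\
[\xi_v^-]_{ab}&=\prod_{r\in R_i}(z_v+a_v+2-r)\prod_{v\to u}(z_v-z_u+a_v+1-a_u)\ \colon\ b\to a.
\end{aligned}
\end{equation}
Let $\cB$ be the operator category on $\Omega$ generated by the morphisms \eqref{eq:common} and \eqref{eq:xi}.

\begin{Proposition}\label{pr:weights}
The rule $M\mapsto(M_a)_{a\in\Omega}$ is an equivalence from the category of weight modules over $B$ supported on $\Omega$ to $\cB\nil$.
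\end{Proposition}
\begin{proof}
For $h\in\cB(a,b)$, put $\tilde h=t_bht_a^{-1}$. This operation is linear and respects composition. It sends the generators of $\cB$ to the elements $f(z-a)$, $w$, $\partial_{uv}$ and $\xi_v^\pm$. So $\tilde h\in B$ for all $h$.

Let $M$ be a weight module. Since $h$ commutes with $\La$, we have
\[
f(z-b)\,\tilde h=\tilde h\,f(z-a)\qquad(f\in\La).
\]
The origin is the only common zero of the $f\in\La$ with $f(0)=0$. So $M_a$ consists of the vectors killed by a power of each such $f(z-a)$, and therefore $\tilde hM_a\subset M_b$. Letting $h$ act by $\tilde h$ makes $(M_a)$ an object of $\cB\nil$.

Conversely, let $N$ be an object of $\cB\nil=\cB_0\nil$. The entries of $[d]$ lie in $\cB_0$ when $d$ is a generator of $B$, and hence for every $d\in B$. So $B$ acts on $\bigoplus_aN_a$ through the matrices $[d]$. The element $z_v$ acts on $N_a$ as $a_v$ plus a nilpotent operator, so the $N_a$ are the weight spaces.

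Both constructions leave the underlying spaces and linear maps unchanged. For $h\in\cB(a,b)$, the only nonzero entry in column $a$ of $[\tilde h]$ is $[\tilde h]_{ba}=h$. So if we start from $N$, we recover $N$. If we start from $M$, we obtain a second action of $B$, which agrees with the first on $M_a$ for all these elements $\tilde h$. This covers every generator except $\partial_{uv}$ with $a_u\ne a_v$. In that case $z_u-z_v$ is invertible on $M_a$, and the identity $\partial_{uv}(z_u-z_v)=1+s_{uv}$ shows that the actions agree there too.
\end{proof}

\subsection{An equivalence relating $Y$ and the parity KLRW algebra}
\begin{Theorem}\label{th:wt}
On $\Omega=\X$ we have $\cB_0=\cT_0$. Consequently there is an equivalence $Y\wt\cong\tP\nil$. If it takes $L$ to $N$, and $\pi$ is compatible with $a$, then
\begin{equation}\label{eq:dim}
\dim e(\pi)N=|\Sigma_a|\dim L_{\Sigma a}.
\end{equation}
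\end{Theorem}
\begin{proof}
The factors in \eqref{eq:xi} which vanish at the origin are, up to sign, the factors in \eqref{eq:steps}. The other factors are units in $A_0$. So $\cB_0=\cT_0$, by Proposition \ref{pr:sort} and Lemma \ref{le:local}. The latter then gives $\cB\nil=\cT\nil$. Now combine Corollary \ref{co:morita}, Proposition \ref{pr:weights} and Corollary \ref{co:TP}.
\end{proof}

\subsection{Category $\cO$}
The following statement contains Theorem \ref{th:main}. We write ``$\mathrm{mod}$'' for finitely generated modules.

\begin{Theorem}\label{th:O}
The equivalence of Theorem \ref{th:wt} restricts to equivalences $\cO^\pm\cong{}_\pm P\mmod$. It also identifies the finite-dimensional objects of $Y\wt$ with ${}_0P\mmod$.
\end{Theorem}
\begin{proof}
By Lemma \ref{le:finite}, ${}_-P\mmod$ is the full subcategory of $\tP\nil$ consisting of the modules killed by $J_-$. Let $L$ correspond to $N$.

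Suppose that $J_-N=0$, and let $a$ be in the support of $L$. By \eqref{eq:dim}, an arrangement compatible with $a$ cannot end in a black strand. So every $a_v$ is less than the largest parameter, and $x$ is bounded above on the support.

Suppose that $J_-N\ne0$. Then $e(\pi)N\neq0$ for some parity idempotent $e(\pi)$ whose rightmost strand $v$ is black. By Lemma \ref{le:parity}, $\pi$ is compatible with some $a\in\X$. It is then compatible with $a+2k\ep_v$ for every $k\ge0$. By \eqref{eq:dim}, all these weights lie in the support, so $L\notin\cO^-$.

The case of $\cO^+$ is symmetric. If both ideals kill $N$, then every coordinate is bounded on the support, so the support is finite and $L$ is finite-dimensional. Conversely, a finite-dimensional $L$ lies in both $\cO^+$ and $\cO^-$.
\end{proof}

\subsection{The non-integral case}\label{sec:nonint}
We finish by removing the integrality assumptions; compare \cite[\S5.6]{KTWWY}. Let $\bR$ be arbitrary. The proofs of Corollary \ref{co:morita} and Proposition \ref{pr:weights} did not use integrality. The category $\cB$ on $\C^V$ has no nonzero morphisms between different $\hS$-orbits. So every weight module is a direct sum of modules supported on single orbits.

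Fix an orbit $\Omega=\hS a^\circ$. Define the {\bf class} of $v\in V_i$ to be $a^\circ_v-\bar i\in\C/2\Z$, and the class of $r\in R_i$ to be $r-\bar i\in\C/2\Z$. Let $C\subset\C$ be a set of representatives for the classes which occur. Give each $v$ or $r$ of label $i$ and class $c\in C$ the new label $(i,c)$, and subtract $c$ from $a_v$ or from $r$. This produces an integral set of parameters for the graph $I\times C$, which is a disjoint union of copies of $I$. It also gives a bijection $a\mapsto a'$ from $\Omega^\circ=a^\circ+(2\Z)^V$ to the integral weights for the new data. Let $\tP'$ be the parity KLRW algebra of the new data.

\begin{Theorem}\label{th:nonint}
The category of weight modules over $Y$ supported on $\Omega$ is equivalent to $\tP'\nil$. The modules on whose support $x$ is bounded above, those on whose support it is bounded below, and the finite-dimensional modules correspond to ${}_-P'\mmod$, ${}_+P'\mmod$ and ${}_0P'\mmod$ respectively. These three categories are zero if the class of some $v$ contains no parameter.
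\end{Theorem}
\begin{proof}
Each object of $\cB$ is isomorphic, through $\Sigma$, to one in $\Omega^\circ$. Conjugation by $\Sigma$ permutes the generators of $\cB$, so in any product of generators we can move all permutations to the end. The other generators preserve $\Omega^\circ$. Hence the full subcategory on $\Omega^\circ$ is generated by $A$, the class-preserving permutations, the $\partial_{uv}$ with $a_u=a_v$, and the morphisms \eqref{eq:xi}.

The condition $a_u=a_v$ forces $u$ and $v$ to have the same class. In \eqref{eq:xi}, a factor involving two different classes is a unit in $A_0$, and the remaining factors give the same formula for $I\times C$. After localization, our subcategory is therefore the category $\cB_0$ of the new data. Since $x(a)-x(a')$ is constant, Theorems \ref{th:wt} and \ref{th:O} give the equivalences.

Finally, suppose that some class contains an element of $V$ but no parameter. Given an integral weight for the new data, choose $v$ of largest longitude in this class. Then the polynomial \eqref{eq:roundtrip} is $\pm1$. So every parity idempotent vanishes in ${}_-P'$, and by symmetry also in ${}_+P'$.
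\end{proof}

In particular, if $\bR$ is integral, then any weight module whose weights are bounded above is supported on $\X$. So Theorem \ref{th:main} holds whether or not integrality of weights is included in the definition of category $\cO$.

\end{document}
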